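\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb{H}^{n+1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\B}{\mathbf{B}^+}

\title{Relative Entropy of Minimal Hypersurfaces with H\"older Ideal Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove that two minimal hypersurfaces in hyperbolic space that span the same ideal boundary have a finite, conformally invariant relative entropy whenever that boundary is of class $C^{0,\alpha}$ with $\alpha>\frac12$. The defining limit is taken in an averaged sense, and it is an ordinary limit when $\alpha>\frac23$. An example shows that the exponent $\frac12$ cannot be lowered in any dimension.
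\end{abstract}
\maketitle

\section{Introduction}
Fix $n\geq2$. We realize $\HH$ as the half-space $\{(x,y)\in\R^n\times\R:y>0\}$ with the metric $y^{-2}(|dx|^2+dy^2)$, so that its ideal boundary is $(\R^n\times\{0\})\cup\{\infty\}$. A \emph{boundary defining function} is a smooth function $r$ on the compactification that is positive in $\HH$ and vanishes to exactly first order on the ideal boundary.

A minimal hypersurface $\Sigma$ that reaches the ideal boundary has infinite area. If its boundary $M$ is regular enough, Graham--Witten \cite{GW} showed that the area of $\Sigma\cap\{r\geq\epsilon\}$ has an expansion
\begin{equation}\label{exp}
\Vol_\epsilon(\Sigma;r)=\sum_{k=1}^{n-1}c_k\epsilon^{-k}+c_0\log\frac1\epsilon+\mathcal A(\Sigma;r)+o(1).
\end{equation}
The constant $\mathcal A(\Sigma;r)$ is the \emph{renormalized area}. It was studied for surfaces by Alexakis--Mazzeo \cite{AM}; see \cite{CKLTY,GNT} for recent work, and \cite{HL,Lin,HJ} for the underlying boundary regularity. Bishop \cite{Bi} proved that for $n=2$ its finiteness characterizes Weil--Petersson curves. In particular, it is not available for rough boundaries.

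For two minimal hypersurfaces with the same boundary, set
\[
\E_r(\epsilon)=\Vol_\epsilon(\Sigma';r)-\Vol_\epsilon(\Sigma;r).
\]
Adapting an idea of Bernstein--Wang \cite{BW}, Yao \cite{Y1} defined the \emph{relative entropy} $E_{rel}[\Sigma',\Sigma]$ as the limit of $\E_r(\epsilon)$ as $\epsilon\to0$. By \cite[Theorem 1.1]{Y1}, if $\Sigma$ and $\Sigma'$ are $C^{n,\alpha}$ up to the boundary, then the limit is finite, does not depend on $r$, and equals $\mathcal A(\Sigma';r)-\mathcal A(\Sigma;r)$. The proof rests on the fact that the two hypersurfaces are $O(y^{n+1})$-close, which is shown there under $C^3$ regularity. A min-max theory for $E_{rel}$ is developed in \cite{Y2}.

Our first result requires no differentiability of $M$. Here ``spanning $M$'' means being asymptotic to $M$ and area-minimizing near each of its points (Definition \ref{span}). This covers the hypersurfaces of \cite[Theorem 1.1]{Y1}, as well as Anderson's minimizers \cite{An}.

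\begin{thm}\label{main}
Let $\frac12<\alpha\leq1$, let $M$ be a closed $C^{0,\alpha}$ hypersurface of the ideal boundary, and let $\Sigma,\Sigma'$ be minimal hypersurfaces spanning $M$. There is a real number $E_{rel}[\Sigma',\Sigma]$ such that the following hold for every boundary defining function $r$.
\begin{enumerate}
\item For every $\beta<2-\frac1\alpha$,
\[
\int_0^1\big|\E_r(\epsilon)-E_{rel}[\Sigma',\Sigma]\big|\,\frac{d\epsilon}{\epsilon^{1+\beta}}<\infty.
\]
\item If $\alpha>\frac23$, then $\E_r(\epsilon)=E_{rel}[\Sigma',\Sigma]+O(\epsilon^\theta)$ for every $\theta<3-\frac2\alpha$.
\item If both hypersurfaces have expansions \eqref{exp}, then $E_{rel}[\Sigma',\Sigma]=\mathcal A(\Sigma';r)-\mathcal A(\Sigma;r)$.
\end{enumerate}
\end{thm}

By (1), $\E_r(\epsilon)\to E_{rel}$ as $\epsilon\to0$ outside a set of finite measure for $d\epsilon/\epsilon$. If the truncation is done with smooth cut-off functions, no exceptional set is needed; see \eqref{smooth}. Note that $M$ may have Hausdorff dimension $n-\alpha>n-1$.

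The second result shows that the exponent is optimal.

\begin{thm}\label{sharp}
For every $n\geq2$ there are a closed hypersurface $M$ that is $C^{0,\alpha}$ for all $\alpha<\frac12$, minimal hypersurfaces $\Sigma,\Sigma'$ spanning $M$, and a boundary defining function $r$, such that
\[
\limsup_{\epsilon\to0}\int_\epsilon^{2\epsilon}|\E_r(t)|\,\frac{dt}t=\infty.
\]
\end{thm}

We do not settle the endpoint $\alpha=\frac12$. We also do not know whether the exceptional set is needed when $\frac12<\alpha\leq\frac23$.

For a rough boundary the second fundamental form of $\Sigma$ need not decay, and the Jacobi operator can have nearly zero modes at every scale. In Section 3 we control these modes by a Hardy inequality. In Section 4 we deduce that the region between $\Sigma$ and $\Sigma'$ has finite volume near infinity, and prove Theorem \ref{main}. In Section 5 we prove Theorem \ref{sharp} by constructing such modes.

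\section{Some Preliminaries}
We write $x=(x',x_n)$, $z=(x',y)$ and $\B_\rho=\{z:|z|<\rho,\ y>0\}$. The symbols $D$, $\operatorname{div}$ and $dz$ are Euclidean and refer to $z$. The symbols $\nabla$, $\Delta$, $dA$, $dV$, $\mathcal H^n$ and the balls $B_s(q)$ are hyperbolic.

A set $U$ is \emph{minimizing} if it minimizes the hyperbolic perimeter under compactly supported changes. We use the standard theory of such sets \cite{Gi,Si}: compactness; density bounds for $\partial U$, for $U$ and for its complement; the bound $n-7$ for the dimension of the singular set; and smooth convergence at regular points of a limit.

We say that $U$ has \emph{trace} $\Omega\subset\R^n$ if it fills $\HH$ near each point of $\Omega$ and is empty near each point outside $\overline\Omega$. Since hemispheres are totally geodesic, a minimizing $U$ then contains the half-ball over any ball in $\Omega$, and likewise for the complements.

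\begin{defn}\label{span}
A compact set $M\subset\R^n$ is a \emph{closed $C^{0,\alpha}$ hypersurface} if, near each of its points and after a rotation, it is the graph $x_n=\varphi(x')$ of a $C^{0,\alpha}$ function. A minimal hypersurface $\Sigma$, with a singular set of dimension at most $n-7$ allowed, \emph{spans} $M$ if its ideal boundary is $M$ and, in a neighborhood of each point of $M$, it bounds a minimizing set with trace $\{x_n<\varphi\}$.
\end{defn}

\begin{lem}\label{horo}
For each $t>0$ there is $c(t)>0$ with the following property. If $U$ is minimizing and $q\in\partial U$, then there is $\xi\in\R^n$ with $|\xi|\leq t\,y(q)$ and
$\Vol\big((U\triangle(U+\xi))\cap B_t(q)\big)\geq c(t)$.
\end{lem}
\begin{proof}
Otherwise, by compactness, some minimizing set would depend only on $y$ near one of its boundary points. But horospheres are not minimal.
\end{proof}

The next lemma is the weak Harnack inequality of Bombieri--Giusti \cite{BG}, transferred to small hyperbolic balls. A similar blow-up is used in \cite{Di}.

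\begin{lem}\label{harnack}
There are $r_0\in(0,\frac1{10})$ and $C$, depending only on $n$, with the following property. If $\Sigma$ is the smooth boundary of a minimizing set and $F>0$ satisfies $\Delta F\leq(n+1)F$ on $\Sigma$, then
\[
\int_{\Sigma\cap B_{10r_0}(q)}F\,dA\leq CF(q)\qquad\text{for all }q\in\Sigma.
\]
\end{lem}
\begin{proof}
By the Poincar\'e inequality of \cite{BG}, there is $\Lambda(n)>4$ with this property: on a Euclidean area-minimizing boundary, a set with zero perimeter in the regular part of the ball of radius $\Lambda$ has zero or full measure in the concentric ball of radius $4$. We claim that, for some small $s(n)$ and all $E\subset\Sigma$,
\[
\min\{|E\cap B_{2s}|,\,|(\Sigma\setminus E)\cap B_{2s}|\}\leq Cs\operatorname{Per}(E;B_{\Lambda s}),
\]
where the balls are centered at $q$. If not, take counterexamples $E_j$ with $s_j\to0$ and $C=j$, and rescale by $1/s_j$. The limit is Euclidean. So, after passing to complements if necessary, $m_j(t)=|E_j\cap B_t|$ satisfies $m_j(4)\to0$. The Michael--Simon inequality gives $m_j^{1-1/n}\leq C(m_j'+m_j+m_j(2)/j)$. Hence $m_j^{1-1/n}\leq Cm_j'$ on $(2,4)$, and $m_j(4)\geq c>0$, a contradiction.

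Testing the inequality for $F$ with $\zeta^2/F$, where $\zeta$ is a cut-off, bounds $\int_{B_{\Lambda s}}|\nabla\log F|^2$. By the claim and the coarea formula, there is $k\in\R$ with $|\{|\log F-k|>t\}\cap B_{2s}|\leq C/t$ for all $t>0$. Moser's iteration for supersolutions needs only the Michael--Simon inequality. Together with the abstract John--Nirenberg lemma of \cite{BG}, it gives $\int_{B_s}F\leq Ce^k\leq C'\inf_{B_s}F$.
\end{proof}

Put $W(\xi)=\sqrt{1+|\xi|^2}$ and $W_u=W(Du)$. The graph $x_n=u(z)$ is minimal exactly when
\begin{equation}\label{mse}
\operatorname{div}\big(y^{-n}Du/W_u\big)=0.
\end{equation}
Its subgraph is then minimizing over the domain of $u$, by calibration. A minimal hypersurface that is $C^1$ up to the ideal boundary meets it orthogonally. So it is locally such a graph, and it satisfies Definition \ref{span}.

For bounded continuous $\varphi$ on $\R^{n-1}$, Perron's method gives a bounded solution $u[\varphi]$ of \eqref{mse} on $\{y>0\}$ with boundary values $\varphi$ \cite{RT}. The map $\varphi\mapsto u[\varphi]$ is monotone, and it commutes with translations and with adding constants. In particular
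\begin{equation}\label{holder}
|u[\varphi](x'+\xi,y)-u[\varphi](x',y)|\leq[\varphi]_\alpha|\xi|^\alpha .
\end{equation}
We use the interior gradient estimate of \cite{DLR}: $|Du(z)|$ is bounded in terms of $y^{-1}\operatorname{osc}u$, where the oscillation is taken over the Euclidean ball of radius $y/2$ about $z$. We also use \emph{paraboloids}: the sum of an affine function of $x'$ and $C(|x'-x_0'|^2+y^2)$ is a supersolution if $C\geq0$ and a subsolution if $C\leq0$.

On a minimal graph $\Sigma$, the normal component of the Killing field $e_n$ is $h=1/(yW_u)$. It is a positive solution of the Jacobi equation $\Delta h+(|A_\Sigma|^2-n)h=0$. Let $\Q_u$ be the quadratic form $D^2W(Du)$. Then $W_u^{-3}|\xi|^2\leq\Q_u(\xi)\leq|\xi|^2$, and
\begin{equation}\label{dict}
h\,dA=y^{-n-1}dz,\qquad h^2|\nabla v|^2dA=y^{-n}\Q_u(Dv)\,dz .
\end{equation}
On any minimal hypersurface, $1/y$ and $\cosh d(\cdot,o)$ are solutions of $\Delta f=nf$. It follows that
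\begin{equation}\label{powers}
(\Delta-n)y^s=(s+1)\big(s|\nabla\log y|^2-n\big)y^s .
\end{equation}

\begin{lem}\label{trap}
Given $H,\rho>0$, there is a smooth $\psi\geq0$ on $\R^{n-1}$, zero near the origin and constant near infinity, with the following property. Let $\varphi$ be continuous with $|\varphi|\leq H/2$. Let $U$ be minimizing in $\B_\rho\times(-H,H)$ with trace $\{x_n<\varphi\}$, and suppose that $\partial U$ stays away from $\{x_n=\pm H\}$. Then $\partial U$ lies between the graphs of $u[\varphi-\psi]$ and $u[\varphi+\psi]$.
\end{lem}
\begin{proof}
Take $\psi_k\geq0$ equal to $0$ for $|x'|\leq1/k$ and to $k$ for $|x'|\geq2/k$. Paraboloids show that $u[\psi_k]\to\infty$ locally uniformly on $\{x'\neq0,\ y\geq0\}$. The density bound for the region above the graph extends this to points with $x'=0$ and $y>0$. So for some $\psi=\psi_k$ we have $u[\varphi+\psi]\geq u[\psi]-H/2\geq H$ on $\{\rho/2\leq|z|\leq\rho\}$.

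Let $t\geq0$ be the least number with $U\subset\{x_n\leq u[\varphi+\psi]+t\}$. If $t>0$, then $\partial U$ touches this graph in a nonempty compact subset of the open box. A minimizing boundary is regular where it touches a smooth hypersurface from one side. By the strong maximum principle the contact set is also open in the graph, which is impossible. The lower bound is symmetric.
\end{proof}

\begin{lem}\label{grad}
If $u=u[\varphi]$ and $[\varphi]_\alpha\leq L$, then $W_u\leq C(n,\alpha,L)\,y^{1-1/\alpha}$ for $y\leq1$.
\end{lem}
\begin{proof}
Assume $L\geq1$. Dilate so that the given point $q$ of the graph has height $1$; the H\"older constant becomes $L'=Ly^{\alpha-1}$. Let $U$ be the subgraph. By \eqref{holder}, if $|\xi|\leq cL'^{-1/\alpha}$ then $U\triangle(U+\xi)\subset\{|x_n-u|\leq r_0\}$. By \eqref{dict} and Lemma \ref{harnack}, this set has volume at most $Ch(q)$ in $B_{5r_0}(q)$. Any $\xi$ with $|\xi|\leq r_0$ is a sum of $CL'^{1/\alpha}$ equal vectors of this kind. Lemma \ref{horo} now gives $c\leq CL'^{1/\alpha}h(q)$.
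\end{proof}

\section{A Hardy Inequality}
In this section $\frac13<\alpha\leq1$, $\gamma=1/\alpha$, and $u=u[\varphi]$ with $[\varphi]_\alpha\leq L$. Let $\Sigma$ be the graph of $u$ and $U$ its subgraph.

\begin{prop}\label{hardy}
Let $-1<\beta<2-\gamma$. There is $\ell_0=\ell_0(n,\alpha,\beta,L)\in(0,1)$ such that every $v\in W^{1,2}$ with compact support in $\{0<y<\ell_0\}$ satisfies
\[
\int y^{-n-1-\beta}v^2\,dz\leq\int y^{-n}\Q_u(Dv)\,dz .
\]
\end{prop}

Fix $\gamma'>\gamma$ and $\kappa\in(0,1)$ such that
\begin{equation}\label{param}
(\gamma'-1)(1+\kappa)\leq1-\beta,\qquad \kappa\leq1+\beta .
\end{equation}
Let $G(p,q)$ be the minimal positive Green's function of $-\Delta+n+\kappa$ on $\Sigma$. We also write $G$ for the associated integral operator. The first step combines the classical ground state substitution with the Birman--Schwinger principle.

\begin{lem}\label{BS}
For $v\in C_c^\infty(\Sigma)$,
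\[
\int_\Sigma h^2|\nabla v|^2\geq\frac{\kappa^2}2\iint G(p,q)h(p)h(q)\big(v(p)-v(q)\big)^2dA(p)\,dA(q).
\]
\end{lem}
\begin{proof}
Put $f=hv$, $V=|A_\Sigma|^2+\kappa$ and $\mathcal B(f)=\int|\nabla f|^2+(n+\kappa)f^2$. The Jacobi equation gives $\int h^2|\nabla v|^2=\mathcal B(f)-\int Vf^2$. Expanding $\mathcal B(f-G(Vf))\geq0$, we get
\[
\int h^2|\nabla v|^2\geq\int Vf^2-\int Vf\,G(Vf).
\]
Since $h>0$ and $(-\Delta+n+\kappa)h=Vh$, we have $h\geq G(Vh)$. The right side is therefore at least
\[
\iint G(p,q)\,(Vh)(p)\,(Vh)(q)\big(v(p)^2-v(p)v(q)\big).
\]
Symmetrize in $p,q$ and use $V\geq\kappa$.
\end{proof}

The H\"older condition enters through the next lemma. It gives information on finite translations of $\Sigma$, while $h$ is an infinitesimal translation. To pass between the two, we average over translates.

\begin{lem}\label{green}
Let $p\in\Sigma$, $\ell=y(p)$, and $F=G(\chi_\ell h)$, where $\chi_\ell=(\ell/y)^{1+\kappa}\mathbf 1_{\{y\geq\ell^{\gamma'}\}}$. Then $\ell F(p)\to\infty$ as $\ell\to0$, uniformly in $p$ and in $\varphi$.
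\end{lem}
\begin{proof}
Set $\tau=\ell/\log(1/\ell)$, so that $\ell^{\gamma'}\ll\tau^\gamma\leq\tau\ll\ell$. For $|t|\leq\tau$, let $\Sigma^t$ and $F^t$ be the translates of $\Sigma$ and $F$ by $te_n$. The $\Sigma^t$ foliate the slab $S=\{|x_n-u|\leq\tau\}$. Define a measure on $\HH$ and a function by
\[
\mu=\frac1{2\tau}\int_{-\tau}^\tau\big(F^t\,dA|_{\Sigma^t}\big)\,dt,\qquad \Phi(q)=\ell^{-\kappa}y(q)^{1+\kappa}\mu(B_{r_0}(q)).
\]
For small $\ell$ they have the following properties.
\begin{enumerate}
\item[(a)] $\Phi(p)\leq C\ell F(p)$.
\item[(b)] $\Vol(S\cap B_{r_0/2}(q))\leq C(\tau/\ell)\Phi(q)$ whenever $y(q)\geq2\ell^{\gamma'}$.
\item[(c)] If every $\Sigma^t$ meets $B_{r_0/4}(q)$, then
\[
\mu(B_{3r_0}(q))\leq\frac C{2\tau}\int_{-\tau}^\tau\inf_{\Sigma^t\cap B_{r_0}(q)}F^t\,dt\leq C'\mu(B_{r_0}(q)).
\]
\item[(d)] $U\triangle(U+\xi)\subset S$ for all $\xi\in\R^n$ with $|\xi|\leq c\tau^\gamma$.
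\end{enumerate}
Here (a) and (c) follow from Lemma \ref{harnack}, and (d) from \eqref{holder}. For (b), test $(-\Delta+n+\kappa)F^t=\chi_\ell h$ with an ambient cut-off function. Its Laplacian on $\Sigma^t$ is bounded, since $\Sigma^t$ is minimal. Then integrate in $t$, using $h\,dA\,dt=dV$.

Suppose that $\ell F(p)$ stays bounded along a sequence of examples with $\ell\to0$. In each example the infimum of $\Phi$ over $\Sigma\cap\{\tau^\gamma\leq y\leq\ell\}$ is positive, by (b), (d) and Lemma \ref{horo}. Choose $q_j$ in this set where $\Phi$ is at most twice the infimum. By (a), $\Phi(q_j)$ is bounded. So $\Vol(S\cap B_{r_0/2}(q_j))\to0$ by (b). Then (d) and Lemma \ref{horo} force $y(q_j)/\tau^\gamma\to\infty$.

Move $q_j$ to $o=(0,1)$ by a translation and a dilation, and divide $\mu$ and $F^t$ by a constant so that the resulting measure satisfies $\mu_j(B_{r_0}(o))=1$. Along a subsequence, the subgraphs converge to a minimizing set $U_\infty$ with $o\in\partial U_\infty$.

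Suppose that $q\in\partial U_\infty$ and that $\mu_j(B_{r_0}(q))$ is bounded. By (b), the volume of the slab in $B_{r_0/2}(q)$ tends to zero. So all the $\Sigma^t$ converge to $\partial U_\infty$ in this ball, uniformly in $t$. By (c), $\mu_j(B_{3r_0}(q))$ is bounded. By induction, these conclusions hold at every point of the set $\Gamma$ of points that can be reached from $o$ by steps of length at most $2r_0$ in $\partial U_\infty$. This set is a union of components of $\partial U_\infty$.

Near $\Gamma$, a subsequence of the $\mu_j$ therefore converges to a Radon measure supported on $\Gamma$. At regular points the convergence of the $\Sigma^t$ is smooth and uniform in $t$. So the weak inequality $(\Delta-n-\kappa)F^t\leq0$ survives averaging and passage to the limit. On $\operatorname{reg}\Gamma$ the limit measure is thus $\bar F\,dA$, where $\bar F\geq0$ is a supersolution. Moreover, the choice of $q_j$ gives $\liminf\mu_j(B_{2r_0}(q))\geq\frac12y(q)^{-1-\kappa}$ for $q\in\Gamma$ with $y(q)<1$. With the first inequality in (c), this yields
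\begin{equation}\label{low}
\bar F\geq c\,y^{-1-\kappa}\quad\text{on }\operatorname{reg}\Gamma\cap\{y<1\}.
\end{equation}

By \eqref{powers} and $n\geq2$, the function $\Psi=y^{-1-\kappa/2}-\frac12\cosh d(\cdot,o)$ satisfies $(\Delta-n-\kappa)\Psi\geq0$. Let $\lambda>0$. By \eqref{low}, $y$ is bounded below on $\{\lambda\Psi>\bar F\}$, and so this set is bounded. Hence $(\lambda\Psi-\bar F)_+$ is a bounded subsolution on $\operatorname{reg}\Gamma$ with bounded support. The singular set has zero $(n-2)$-dimensional measure, hence zero capacity, so Caccioppoli's inequality shows that this function vanishes. Thus $\bar F\geq\lambda\Psi$ for every $\lambda$. As $\Psi(o)>0$, this contradicts $\mu_j(B_{r_0}(o))=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hardy}]
We may assume that $v$ is smooth. Write $y_p=y(p)$, and put
\[
\chi(p,q)=y_p^{1-\beta}(y_p/y_q)^{1+\kappa}\quad\text{if }y_p<\ell_0\text{ and }y_q\geq y_p^{\gamma'},
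\]
with $\chi=0$ otherwise. By \eqref{param}, $\chi\leq1$. Given $\Lambda$, Lemma \ref{green} allows us to choose $\ell_0$ so that
\[
\int G(p,q)\chi(p,q)h(q)\,dA(q)\geq\Lambda y_p^{-\beta}\qquad\text{for }y_p<\ell_0 .
\]
For $0\leq s\leq n$, \eqref{powers} gives $G(y^s)\leq y^s/\kappa$. Take $s=1+\kappa-\beta$ and use $h\leq1/y$. We obtain
\[
\int G(p,q)\chi(p,q)h(p)\,dA(p)\leq\kappa^{-1}y_q^{-\beta}.
\]
Now insert $(v(p)-v(q))^2\geq\chi(p,q)\big(\frac12v(p)^2-v(q)^2\big)$ into Lemma \ref{BS}. This gives
\[
\int h^2|\nabla v|^2\geq\frac{\kappa^2}2\Big(\frac\Lambda2-\frac1\kappa\Big)\int y^{-\beta}hv^2 .
\]
Choose $\Lambda$ large and use \eqref{dict}.
\end{proof}

\section{Existence of the Relative Entropy}
We first estimate the region between the barriers of Lemma \ref{trap}.

\begin{prop}\label{volume}
Let $\frac13<\alpha\leq1$, and let $\varphi$ be bounded with $[\varphi]_\alpha\leq L$. Let $\psi$ be as in Lemma \ref{trap}, with $\psi=0$ for $|x'|\leq2\rho_1$. Put $w=u[\varphi+\psi]-u[\varphi-\psi]$ and $O=\{|x'|<\rho_1,\ 0<y<1\}$. Then, for $\beta<2-\frac1\alpha$ and $\theta<3-\frac2\alpha$,
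\[
\int_Oy^{-n-1-\beta}w\,dz\leq C,\qquad\int_Oy^{-n-\theta}|Dw|\,dz\leq C,
\]
where $C$ depends only on $n,\alpha,\beta,\theta,L,\psi$ and $\rho_1$.
\end{prop}
\begin{proof}
Write $\gamma=1/\alpha$. By mollification and Fatou's lemma, we may assume that $\varphi$ has bounded $C^2$ norm. Let $u_t=u[\varphi+t\psi]$ for $|t|\leq1$. Paraboloids give $|u_t-\varphi-t\psi|\leq C_\varphi y^2$. Interior estimates then bound $Du_t$ and $D^2u_t$ on the whole half-space.

Put $v=u_{t+\tau}-u_t$, so that $0\leq v\leq C\tau$. By interpolation, $|Dv|\leq C_\varphi\sqrt\tau$. So, if $\tau$ is small, $v$ solves a linear equation $\operatorname{div}(y^{-n}\bar a\,Dv)=0$ whose coefficient form lies between $\frac12\Q_{u_t}$ and $2\Q_{u_t}$. It suffices to prove both estimates for $v$ with right side $C\tau$, where $C$ is independent of the $C^2$ norm of $\varphi$, and then to sum over a partition of $[-1,1]$.

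Choose $\beta_1\in(-1,2-\gamma)$ larger than both $\beta$ and $2\theta+3\gamma-4$. Let $\ell_0$ be given by Proposition \ref{hardy} for $\beta_1$. Let $\zeta$ be a cut-off supported in $\{|x'|<2\rho_1,\ y<\ell_0\}$ and equal to $1$ on $O'=O\cap\{y<\ell_0/2\}$. On $O\setminus O'$ the estimates follow from interior estimates for the linear equation.

For $s>0$ put $v_s=(v-s)_+$. Then $\zeta v_s$ has compact support in $\{y>0\}$. Let $p\in(0,1)$, and test the equation with $\zeta^{2k}v_s^p$. Together with Proposition \ref{hardy}, this gives
\[
\int y^{-n-1-\beta_1}\zeta^{2k}v_s^{1+p}+\int y^{-n}\Q_{u_t}\big(D(\zeta^kv_s^{(1+p)/2})\big)\leq C_1\int y^{-n}\zeta^{2k-2}v_s^{1+p}.
\]
Choose $k$ with $(1+\beta_1)(k-1)\geq n$. Where $\zeta^2\geq2C_1y^{1+\beta_1}$, the right side is absorbed by the left. Elsewhere $y^{-n}\zeta^{2k-2}$ is bounded. Letting $s\to0$, we get
\begin{equation}\label{cacc}
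\int_{O'}y^{-n-1-\beta_1}v^{1+p}+\int_{O'}y^{-n}\Q_{u_t}\big(Dv^{(1+p)/2}\big)\leq C\tau^{1+p}.
\end{equation}
For a given $\beta'<\beta_1$ and small enough $p$, H\"older's inequality now gives
\begin{equation}\label{Lm}
\int_{O'}y^{-n-1-\beta'}v^m\leq C\tau^m\qquad\text{for }m=1\text{ and }m=1-p.
\end{equation}
With $\beta'=\beta$ and $m=1$, this is the first estimate. For the second, Lemma \ref{grad} gives
\[
|Dv|\leq Cy^{3(1-\gamma)/2}\,v^{(1-p)/2}\,\Q_{u_t}\big(Dv^{(1+p)/2}\big)^{1/2}.
\]
Apply the Cauchy--Schwarz inequality, \eqref{cacc}, and \eqref{Lm} with $\beta'=2\theta+3\gamma-4$ and $m=1-p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\E[\phi]=\int_{\Sigma'}\phi\,dA-\int_\Sigma\phi\,dA$. Each point of $M$ is the center of a box as in Lemma \ref{trap}, in which $\Sigma=\partial U$ and $\Sigma'=\partial U'$. Here we extend the local graph function $\varphi$ to a bounded $C^{0,\alpha}$ function on $\R^{n-1}$.

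Let $\phi\geq0$ be Lipschitz with compact support in such a box. Exchanging $U$ and $U'$ inside $\{\phi>t\}$ shows that, for almost every $t$, their perimeters in $\{\phi>t\}$ differ by at most $\mathcal H^n(\{\phi=t\}\cap(U\triangle U'))$. Integrating in $t$, we get
\begin{equation}\label{cut}
|\E[\phi]|\leq\int_{U\triangle U'}|\nabla\phi|\,dV .
\end{equation}
Splitting $\phi$ into its positive and negative parts removes the sign condition.

Cover $M$ by finitely many smaller boxes on which Proposition \ref{volume} applies. Let $Z_i$ be the closed region between the two barriers in the $i$-th box. For $0<\beta<2-\frac1\alpha$ we have $\int_{Z_i}y^{-\beta}dV\leq C$. By \eqref{cut} and a partition of unity,
\begin{equation}\label{cut2}
|\E[\phi]|\leq C\sum_i\int_{Z_i}(|\phi|+|\nabla\phi|)\,dV
\end{equation}
for every compactly supported Lipschitz $\phi$ that vanishes outside a fixed small neighborhood of $M$.

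Consider functions $\phi_\epsilon$ with $|\phi_\epsilon|+|\nabla\phi_\epsilon|\leq C$ that vanish near $y=0$ and equal $1$ on $\{y\geq\epsilon\}$. Apply \eqref{cut2} to the difference of any two of them. It follows that there is one real number $E_{rel}$, independent of all choices, with
\begin{equation}\label{smooth}
\E[\phi_\epsilon]=E_{rel}+O(\epsilon^\beta).
\end{equation}
Next approximate $\mathbf 1_{\{r\geq\epsilon\}}$ from above by Lipschitz functions of $r$. Since $Z_i$ is closed, \eqref{cut2} and \eqref{smooth} give
\begin{equation}\label{slice}
|\E_r(\epsilon)-E_{rel}|\leq C\epsilon^\beta+C\sum_i\mathcal H^n(Z_i\cap\{r=\epsilon\}).
\end{equation}
Near $M$, the functions $r$, $|\nabla r|$ and $y$ are comparable. So (1) follows from the coarea formula, after applying \eqref{slice} with a slightly larger $\beta$.

For (2), write $\{r=\epsilon\}$ as a graph $y=Y(x)$, where $\epsilon/C\leq Y\leq C\epsilon$ and $|\partial_xY|\leq C\epsilon$. Let $u_-$ be the lower barrier. By Lemma \ref{grad}, the function $x_n\mapsto x_n-u_-(x',Y(x))$ has derivative at least $1-C\epsilon^{2-1/\alpha}\geq\frac12$. So, for fixed $x'$, the set of $x_n$ with $(x,Y(x))\in Z_i$ has length at most $2\sup w(x',y)$, the supremum being over $\epsilon/C\leq y\leq C\epsilon$. Therefore
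\[
\mathcal H^n(Z_i\cap\{r=\epsilon\})\leq C\epsilon^{-n}\int_{O\cap\{\epsilon/C\leq y\leq C\epsilon\}}\Big(\frac w\epsilon+|Dw|\Big)dz\leq C(\epsilon^\beta+\epsilon^\theta).
\]
Since $3-\frac2\alpha\leq2-\frac1\alpha$, this proves (2).

Finally, if both expansions exist, then (1) forces their divergent terms to agree and their constant terms to differ by $E_{rel}$. This proves (3).
\end{proof}

\section{Sharpness of the Exponent}
We use a boundary shaped like a comb, which has two competing fillings of equal area per period. Such competition is familiar from holographic entanglement entropy; see for instance \cite{HR}. The hypersurface passes from one filling to the other along a front. The front slides almost freely, and this amplifies the effect of a distant perturbation.

\subsection*{A periodic model}
A minimal hypersurface that is invariant in $x_2,\dots,x_n$ is determined by geodesics of $y^{-n}ds$ in the $(x_1,y)$ half-plane. Along these, $y^{-n}dx_1/ds$ is constant. So they are vertical lines or concave \emph{arches}. The arch over an interval of length $a$ has height $k_na$, and it lies within $O(y^{n+1})$ of two vertical lines near $y=0$. By scaling, its weighted length minus that of the two lines is $-c_na^{1-n}$. Here $c_n>0$, because the derivative of this quantity in $a$ is the positive constant $y^{-n}dx_1/ds$. We call this difference the \emph{energy} of the arch.

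Let $g(x_1)=\operatorname{dist}(x_1,\{0,4\}+10\mathbb Z)$ and $1\leq\lambda\leq\frac32$. The set $\{g>\lambda\}$ consists of intervals of lengths $4-2\lambda$ and $6-2\lambda$, separated by gaps of length $2\lambda$. Let $P^+_\lambda$ be the region under the arches over these intervals. Let $P^-_\lambda$ be the complement of the region under the arches over the gaps. Their energies per period agree exactly when
\[
(4-2\lambda)^{1-n}+(6-2\lambda)^{1-n}=2(2\lambda)^{1-n}.
\]
This equation has a unique solution $\lambda_*\in(1,\frac32)$.

\begin{lem}\label{phases}
Let a minimizing set be invariant in $x_2,\dots,x_n$ and $10$-periodic in $x_1$, with trace $\{g>\lambda\}$ and $1\leq\lambda\leq\frac32$. Then it is $P^+_\lambda$ with $\lambda\geq\lambda_*$, or $P^-_\lambda$ with $\lambda\leq\lambda_*$.
\end{lem}
\begin{proof}
The boundary consists of disjoint geodesics. Exactly one ends at each point of $\{g=\lambda\}$, since two would be asymptotic and would violate the density bounds. The energy per period is minimal among periodic competitors. Indeed, a better competitor could be inserted on a large box, at a cost of lower order than the gain. So there is an arch, and hence an arch joining two adjacent points. The other two points of each period are best joined by the shorter of the two possible arches. Thus the set is $P^\pm_\lambda$, and comparing their energies finishes the proof.
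\end{proof}

For large $K$ put
\[
T=\log^2K,\qquad\Theta_K(s)=Ts+\max\{-T,\min\{Ks,T\}\},
\]
and consider the boundary data $\Theta_K(g-\lambda)$. Fix $y_0=5k_n$, which exceeds the height of the arches of all $P^\pm_\lambda$. As $K\to\infty$, any limit of the subgraphs of the solutions is minimizing and monotone in $x_n$. Its limits as $x_n\to\pm\infty$ satisfy Lemma \ref{phases}. So the value of the solution at $z=(0,y_0)$ tends to $+\infty$ when $\lambda=1$, and to $-\infty$ when $\lambda=\frac32$. By continuity we can choose $\lambda_K$ so that, with
\[
\varphi_K=\Theta_K(g-\lambda_K),\qquad u_K=u[\varphi_K],
\]
we have $u_K(0,y_0)=0$.

Fix a sequence $K\to\infty$ along which $\lambda_K$ and the subgraphs converge. The limit has a boundary point at height $y_0$, so its two ends are different. Hence $\lambda_K\to\lambda_*$, and the ends at $x_n=\pm\infty$ are $P^\pm_{\lambda_*}$. We call the boundary of the limit the \emph{front}. It is smooth, because it is invariant under $n-2$ translations. None of its components is invariant in $x_n$, so $h>0$ on it by the strong maximum principle.

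Let $T_1=\Theta_K(\frac32-\lambda_K)$, and translate the subgraph of $u_K$ by $-t_Ke_n$. If $t_K\to\infty$ and $t_K\leq T_1$, then any limit is contained in $P^+_{\lambda_*}$ by monotonicity. Applying Lemma \ref{phases} to its ends shows that it equals $P^+_\lambda$, where $\lambda=\lim(\lambda_K+\Theta_K^{-1}(t_K))$. Similarly, if $t_K\to-\infty$ and $t_K\geq-T$, then the limit is $P^-_{\lambda_*}$.

Finally, fix heights $3k_n<y_1<y_2<(6-2\lambda_*)k_n$. Among the arches of these limits, only the wider arch of $P^+_\lambda$ can reach $y_1$. It exceeds $y_2$ when $\lambda=\lambda_*$, and it stays below $y_1$ when $\lambda$ is close to $\frac32$. Let $\phi_0$ be smooth and nondecreasing from $0$ to $1$, with $\phi_0'$ compactly supported in $(y_1,y_2)$.

\subsection*{The effect of one comb}
\begin{prop}\label{comb}
Fix $2<\gamma<2+\frac1{10n}$, and put $\ell=K^{-1/(\gamma-1)}$. Given $H,\rho>0$, there is $\rho_2>0$ with the following property. For each $K$, let $u'\leq u$ be solutions of \eqref{mse} in $\B_\rho$, bounded by $H/2$, with boundary values $\ell\varphi_K(x'/\ell)$. Assume that $u-u'$ has a positive lower bound, independent of $K$, on each compact subset of $\B_\rho$. Let $\omega(x')\geq0$ be smooth, nonzero, sufficiently small, and supported in $\{|x'|<\rho_2\}$. Put $\phi=\phi_0(ye^\omega/\ell)-\phi_0(y/\ell)$. Then
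\[
I_K:=\int\phi\,y^{-n}(W_{u'}-W_u)\,dz\longrightarrow\infty .
\]
\end{prop}
\begin{proof}
We take $\omega$ so small that $\phi$ is supported in $\{y_1<y/\ell<y_2\}$. Write $X\lesssim Y$ if $X\leq C_\epsilon K^\epsilon Y$ for every $\epsilon>0$. Put
\[
N=\ell^{1-n},\qquad a=K\ell^n .
\]
Then $a\leq K^{-9/10}$, while $Na=K\ell$ is a positive power of $K$.

\emph{Step 1: comparison with the model.} The boundary data have amplitude $CT\ell$ and Lipschitz constant at most $2K$. So
\begin{equation}\label{semi}
[\ell\varphi_K(\cdot/\ell)]_\alpha\leq CT\ell^{1-\alpha\gamma}\to0\qquad\text{for }\alpha<1/\gamma.
\end{equation}
Thus Proposition \ref{volume} holds for these data for every $\beta<2-\gamma$. Take $\psi$ for the radius $\rho/2$, and $\rho_1\leq\min\{1,\rho/8\}$. Lemma \ref{trap} can be applied with its center at any point $\xi\in\ell(10\mathbb Z\times\mathbb Z^{n-2})$ with $|\xi|\leq\rho_1/2$. So $u$, $u'$ and the periodic solution $\ell u_K(\cdot/\ell)$ all lie between each of the corresponding translates of the two barriers. There are at least $cN$ such points $\xi$, and we average Proposition \ref{volume} over them.

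From now on we dilate by $1/\ell$, which does not change $I_K$, and we write $w=u-u'$. The averaging shows that, for each fixed $R$ and each period cell $\mathcal C\subset\{|x'|\leq\rho_1/(2\ell)\}$,
\begin{equation}\label{close}
\int_{\mathcal C\times[1/R,R]}\big(|u-u_K|+|u'-u_K|\big)dz\lesssim\ell^{n+1-\gamma}=a .
\end{equation}

Let $\Sigma,\Sigma'$ be the graphs of $u,u'$, and let
\[
\mathcal R=\Sigma\cap\{|x'|\leq\rho_1/(3\ell),\ -T\leq x_n\leq T_1,\ y\leq y_0\}.
\]
Take points $q_K\in\mathcal R$, and move them to $o$ by translations and dilations. Along a subsequence, $\Sigma$ and $\Sigma'$ converge smoothly to the same limit. There are three cases:
\begin{itemize}
\item if $y(q_K)\to0$, the limit is a vertical hyperplane, because its trace is a half-space;
\item if $y(q_K)\geq c$ and $x_n(q_K)$ is bounded, it is the front, by \eqref{close};
\item if $y(q_K)\geq c$ and $|x_n(q_K)|\to\infty$, it is a union of arches, by \eqref{close}.
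\end{itemize}
In particular, over $\{|x'|\leq\rho_1/(3\ell),\ y_1\leq y\leq y_0\}$ both $u$ and $u'$ lie between $-C$ and $T_1-cT$, and both are bounded on $y=y_0$. Below we work over the region $|x'|\leq\rho_1/(4\ell)$, and we set $\rho_2=\rho_1/8$.

\emph{Step 2: decay away from the front.} Fix $0<s<n$. Let $\mathcal R'$ be $\mathcal R$ or $\mathcal R\cap\{|x_n|\leq T-1\}$. Let $d$ be the Euclidean distance to the faces of the defining box on which $|x'|$ or $x_n$ is constant. Let $f$ be a uniformly bounded function on $\mathcal R'$, and assume:
\begin{itemize}
\item $|L_Kf|\leq e_Ky^s$, where the coefficients of the linear operator $L_K$ tend uniformly to those of the Jacobi operator;
\item $|f|\leq C_Rb_K$ on $\{|x_n|\leq R,\ y\geq1/R\}$, for each $R$.
\end{itemize}
We claim that there are $c,C>0$ such that, for large $K$,
\begin{equation}\label{decay}
|f|\leq Cm,\qquad m:=y^s\big(b_Ke^{-c|x_n|}+e_K\big)+e^{-cd}.
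\end{equation}

If not, then $\sup|f|/m\to\infty$ along a subsequence, with $c=c_K\to0$. Pick $q_K$ where $|f|/m$ is at least half its supremum. Then $d(q_K)\to\infty$, and the second case of Step 1 does not occur. So $f/|f(q_K)|$ converges to a nonzero Jacobi field $f_\infty$ on a vertical hyperplane or on an arch, with $|f_\infty|\leq C(1+y^s)$.

Both hypersurfaces carry a positive Jacobi field $k$ such that $f_\infty/k\to0$ uniformly as $y\to0$ or $y\to\infty$. On the hyperplane take $k=y^{-1}+y^n$. On the arch take the normal component of the dilation about the center of its base, which is comparable to $1/y$. After translating and passing to a limit, $|f_\infty|/k$ attains a positive maximum. This contradicts the strong maximum principle, and \eqref{decay} follows. The rate $c$ does not depend on the choice of $b_K$ or $e_K$.

We apply \eqref{decay} twice. First let $f$ be the normal distance from $\Sigma$ to $\Sigma'$. By \eqref{close} and elliptic estimates we may take $b_K=aK^\epsilon$ and $e_K=0$. As $e^{-cT}$ is smaller than any power of $K$, we get, for $1\leq R\leq\log K$,
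\begin{equation}\label{tail}
\int_{\{u'>R-1,\ y_1\leq y\leq y_0\}}w\,dz\lesssim Na\,e^{-cR}.
\end{equation}

Next let $f=y^{-1}X\cdot\nu$ on $\mathcal R\cap\{|x_n|\leq T-1\}$. Here $\nu$ is the Euclidean unit normal and $X=e_n+\vartheta(x_1)e_1/(K+T)$, where $\vartheta$ is smooth, periodic, and equal to $g'$ near $\{g=\lambda_*\}$. In this range of $x_n$ the ideal boundary consists of flat walls, and near each wall $X$ is constant and tangent to it. Since $\Sigma$ lies between hemispheres tangent to the wall, interior estimates give $|X\cdot\nu|\leq Cy$. So \eqref{decay} holds with $b_K=1$ and $e_K=C/K$. Consequently
\begin{equation}\label{hbound}
h\leq C\Big(y^se^{-c|x_n|}+\frac1{Ky}\Big)\qquad\text{for }|x_n|\leq T/2,\ y\leq y_0 .
\end{equation}

\emph{Step 3: a lower bound high above the comb.} Comparison with paraboloids in $\{y>y_0\}$ gives $|u|+|u'|\leq C(1+\ell y^2)$ for $y_0\leq y\leq c/\ell$. By interior estimates, $|Du|+y|D^2u|\leq C(y^{-1}+\ell y)$ there, and likewise for $u'$. So $w$ satisfies
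\[
a^{ij}w_{ij}+b^iw_i-\frac nyw_y=0,\qquad|a^{ij}-\delta^{ij}|+y|b^i|\leq C(y^{-1}+\ell y).
\]
Let $\sigma>n+1$. If $Y_0$ is large and $\delta_0$ is small, then $(y-Y_0-\ell|x'-x_0'|^2)_+^\sigma$ is a subsolution for $y\leq\delta_0/\ell$. By hypothesis, $w\geq c/\ell$ on $y=\delta_0/\ell$. The maximum principle gives $w(x_0',y)\geq c\ell^{\sigma-1}(y-Y_0)_+^\sigma$.

Let $\epsilon>0$ be small, to be fixed at the end, and define $Y$ by $Y^{n+1}=K^{1-2\epsilon}$. Taking $\sigma$ close to $n+1$, we get, for large $K$,
\begin{equation}\label{top}
w(x',Y)\geq t_0:=aK^{-3\epsilon}\qquad\text{for }|x'|\leq\rho_2/\ell.
\end{equation}

\emph{Step 4: an energy estimate.} Let $y_*=K^{-1/(n+1)}$. Let $\eta$ be the product of three cut-offs:
\begin{itemize}
\item one with gradient $O(\ell)$, equal to $1$ on $\{|x'|\leq\rho_2/\ell,\ y\leq Y\}$ and supported where Steps 1--3 apply;
\item a function of $y/y_*$, equal to $0$ for $y\leq y_*$ and to $1$ for $y\geq2y_*$;
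\item for $y\leq y_0$, a function of $u/T$, equal to $1$ for $|u|\leq T/4$ and to $0$ for $|u|\geq T/2$, and extended by $1$ for $y>y_0$.
\end{itemize}
By \eqref{dict} and \eqref{hbound},
\[
\int y^{-n}\Q_u(D\eta)\leq CN\Big(\ell^2y_*^{1-n}+Ty_*^{1-n+2s}+TK^{-2}y_*^{-1-n}\Big).
\]
As $s<n$ is arbitrary and $\gamma<2+\frac1n$, the integral is $\lesssim N/K$.

Let $J(v)=\int y^{-n}W_v$, integrated over the support of $\eta$, and let $0<t\leq K^{-1/2}$. We have
\[
J(\max\{u',u-t\eta\})+J(\min\{u',u-t\eta\})=J(u')+J(u-t\eta).
\]
Since $u'$ minimizes $J$, it follows that $J(u-\min\{w,t\eta\})\leq J(u-t\eta)$. Subtract $J(u)$ and use \eqref{mse}. With $B(\xi)=W(Du+\xi)-W_u-Du\cdot\xi/W_u\geq0$, this reads
\[
\int y^{-n}B(-D\min\{w,t\eta\})\leq\int y^{-n}B(-tD\eta).
\]
The identity $W(Du+\xi)^2=(W_u+Du\cdot\xi/W_u)^2+W_u\Q_u(\xi)$ shows that $B(\xi)\leq\Q_u(\xi)$ whenever $W_u\Q_u(\xi)\leq\frac14$. For $\xi=-tD\eta$, the quantity $W_u\Q_u(\xi)$ is the squared Euclidean norm of the gradient of $t\eta$ along $\Sigma$. So it is at most $Ct^2/y_*^2$, which tends to zero. We conclude that
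\begin{equation}\label{energy}
\int_{\{\eta=1,\ w<t\}}y^{-n}\max\{W_u,W_{u'}\}^{-3}|Dw|^2\lesssim t^2N/K .
\end{equation}

\emph{Step 5: conclusion.} Let $R=\delta\log K$, with $\delta$ small, and let
\[
\mathcal D=\{|x'|\leq\rho_2/\ell,\ y_1\leq y\leq y_0,\ u'\leq R+2\}.
\]
By Step 1, the parts of $\Sigma$ and $\Sigma'$ with $y_1\leq y\leq y_0$ and $x_n\leq R+4$ have bounded geometry. They lie within intrinsic distance $CR$ of the level $y_0$, where $h\geq c$. Harnack's inequality gives $h\geq e^{-CR}$ on them. Their normal distance is $\lesssim a$. Hence, on $\mathcal D$,
\[
W_u,\,W_{u'}\leq K^{C\delta},\qquad w<aK^{C\delta},
\]
with $C$ independent of $\delta$. In particular $\eta=1$ on $\mathcal D$, and $u>R$ implies $u'>R-1$. Take $t=aK^{C\delta}$ in \eqref{energy}. If $\delta$ is small, this gives
\begin{equation}\label{flat}
\int_{\mathcal D}|Dw|\leq NaK^{-1/4}.
\end{equation}

For $|x'|\leq\rho_2/\ell$, let $S(x')$ be the vertical segment that descends from $y=Y$ past $y_0$, and stops when $u=R+1$ or $y=y_1$. Take $t=t_0$ in \eqref{energy}. By the Cauchy--Schwarz inequality,
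\[
\int\Big(\int_{S(x')}|\partial_y\min\{w,t_0\}|\,dy\Big)^2dx'\lesssim\big(Y^{n+1}+K^{C\delta}\big)\frac{t_0^2N}K\lesssim t_0^2NK^{-2\epsilon}.
\]
In view of \eqref{top}, we get $w\geq t_0/2$ on $S(x')$ for all $x'$ outside a set of measure $o(N)$.

By convexity, $I_K\geq-\int\phi\,y^{-n}Du\cdot Dw/W_u$. Let $\chi=\max\{0,\min\{1,R+1-u\}\}$. Write $w=\chi w+(1-\chi)w$, and integrate the second part by parts using \eqref{mse}. This gives
\[
I_K\geq\int_{\{R<u<R+1\}}\phi\,y^{-n}w\,\frac{|Du|^2}{W_u}-C\int_{\mathcal D}|Dw|-C\int_{\{u>R,\ y_1\leq y\leq y_0\}}w .
\]
By Step 1, the level sets $\{u=t\}$ with $R\leq t\leq R+1$ converge to the arches of $P^+_{\lambda_*}$. So, for $x'$ in a set of measure at least $cN$, the segment $S(x')$ crosses all these level sets near the wider arch, at points where $\phi\geq c$. On such a segment, the integral of $|Du|^2/W_u\geq|u_y|-1$ over $\{R<u<R+1\}$ is at least $\frac12$. The first term is therefore at least $cNt_0$. With \eqref{flat} and \eqref{tail}, we obtain
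\[
I_K\geq Na\big(cK^{-3\epsilon}-CK^{-1/4}-CK^{\epsilon-c\delta}\big).
\]
The right side tends to infinity if $\epsilon$ is small enough in terms of $\delta$ and $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
For small $d>0$, consider the two perturbed cubes
\[
\Omega_\pm=\{d<\pm x_1<d+2,\ |x_i|<1\text{ for }1<i<n,\ |x_n|<1+\varphi(x')\}.
\]
We call $\varphi$ \emph{admissible} if $\|\varphi\|_{C^{0,2/5}}\leq\frac1{10}$ and $\varphi$ is supported in a fixed small ball about $x_*'=(d+1,0,\dots,0)$. Let $M=\partial\Omega_+\cup\partial\Omega_-$.

For each of $\Omega=\Omega_+$, $\Omega_-$ and $\Omega_+\cup\Omega_-$, take the largest bounded perimeter minimizer among sets that agree with $\Omega\times\R_+$ in $\{y<\delta\}$. It increases with $\Omega$. Steiner symmetrization in $x_n$ preserves volume and does not increase perimeter, so this minimizer equals its symmetrization. Letting $\delta\to0$ as in \cite{An,HL}, we obtain Steiner symmetric minimizing sets $U_+,U_-\subset U$, with traces $\Omega_+$, $\Omega_-$ and $\Omega_+\cup\Omega_-$. Since $U_\pm\subset\{\pm x_1\geq d\}$, both
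\[
\Sigma=\partial U\qquad\text{and}\qquad\Sigma'=\partial U_+\cup\partial U_-
\]
span $M$. Over a fixed half-ball centered at $x_*'$, their upper halves bound minimizing subgraphs of bounded functions $u\geq u'$. These are smooth solutions of \eqref{mse}, by the interior gradient estimate as in \cite[Chapter 14]{Gi}. Their boundary values are $1+\varphi$.

We claim that $u>u'$ if $d$ is small. Half-balls over $\Omega_\pm$ show that, for small $y$, the complement of $U$ in $B_1((0,y))$ lies in $\{|x_1|\leq d+Cy^2\}$. Fix $y$ small and $d\leq y^2$. The density bound then gives $B_{1/2}((0,y))\subset U$. So points just below the graph of $u$ can be joined to $\{x_1<0\}$ inside $U$, and points just above it can be joined to $\{x_1<0\}$ outside $\overline U$.

If $u=u'$ somewhere, then by the strong maximum principle and unique continuation, the component of $\operatorname{reg}\Sigma$ containing the graph lies in $\partial U_+\subset\{x_1>0\}$. We then find a loop that crosses the closure of this component exactly once. This is impossible, because that closure is a cycle and $\HH$ is simply connected. The claim follows. All the properties just used persist under limits of admissible $\varphi$. So, on compact sets, $u-u'$ has a positive lower bound that is uniform in $\varphi$.

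Now choose disjoint balls $\mathcal O_j\subset\R^{n-1}$ shrinking to $x_*'$. Choose $\gamma_j\downarrow2$ as in Proposition \ref{comb}, and exponents $\frac25\leq\alpha_j<1/\gamma_j$ with $\alpha_j\to\frac12$. Let $\varphi=\sum\varphi^{(j)}$, where $\varphi^{(j)}$ is a translate of $\ell_j\varphi_{K_j}(\cdot/\ell_j)$ multiplied by a cut-off. The cut-off is supported in $\mathcal O_j$ and equals $1$ on the concentric ball of half the radius. Let $\omega=\sum\omega_j$, with $\omega_j$ as in Proposition \ref{comb} for that smaller ball. The $\omega_j$ have disjoint supports, so
\[
\E[\phi_0(ye^\omega/\ell_j)]-\E[\phi_0(y/\ell_j)]=\sum_iI_{ij},\qquad I_{ij}=\E\big[\phi_0(ye^{\omega_i}/\ell_j)-\phi_0(y/\ell_j)\big].
\]
The upper and lower faces of $\Omega_+$ contribute equally to each $I_{ij}$.

We choose $\omega_1,K_1,\omega_2,K_2,\dots$ in this order. First take $\omega_j$ so small that $\|\omega_j\|_{C^j}\leq2^{-j}$ and $|I_{ji}|\leq2^{-j}$ for all $i<j$. This is possible because the areas of $\Sigma$ and $\Sigma'$ in $\{y\geq y_1\ell_i\}$ are bounded uniformly in $\varphi$. Then take $K_j$ so large that the following hold, whatever the later choices are:
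\begin{itemize}
\item $\|\varphi^{(j)}\|_{C^{0,\alpha_j}}\leq c\,2^{-j}$, with $c$ small enough that $\varphi$ is admissible. This is possible by \eqref{semi}.
\item $I_{jj}\geq j$. This is possible by Proposition \ref{comb} and the uniform lower bound on $u-u'$.
\item $\sum_{i<j}|I_{ij}|\leq1$. Indeed, $\varphi$ is Lipschitz on $\mathcal O_i$. So \eqref{cut}, Lemma \ref{trap} and Proposition \ref{volume} with $\alpha=1$ give $|I_{ij}|\leq C_i\ell_j^{1/2}$.
\end{itemize}
Then $M$ is $C^{0,\alpha}$ for every $\alpha<\frac12$, the function $\omega$ is smooth, and $\sum_iI_{ij}\geq j-2$.

Both $y$ and $ye^\omega$ agree near $\Sigma\cup\Sigma'$ with boundary defining functions. For at least one of these, say $r$, the sequence
\[
\E[\phi_0(r/\ell_j)]=\int_{y_1}^{y_2}\phi_0'(t)\,\E_r(t\ell_j)\,dt
\]
is unbounded. Since $y_2<2y_1$, the theorem follows.
\end{proof}

\begin{thebibliography}{CKLTY}
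\bibitem[AM]{AM} S. Alexakis and R. Mazzeo, Renormalized area and properly embedded minimal surfaces in hyperbolic 3-manifolds, \emph{Comm. Math. Phys.} 297 (2010), 621--651.
\bibitem[An]{An} M. T. Anderson, Complete minimal varieties in hyperbolic space, \emph{Invent. Math.} 69 (1982), 477--494.
\bibitem[BW]{BW} J. Bernstein and L. Wang, Relative expander entropy in the presence of a two-sided obstacle and applications, \emph{Adv. Math.} 399 (2022), 108284.
\bibitem[Bi]{Bi} C. J. Bishop, Weil--Petersson curves, $\beta$-numbers, and minimal surfaces, \emph{Ann. of Math.} 202 (2025).
\bibitem[BG]{BG} E. Bombieri and E. Giusti, Harnack's inequality for elliptic differential equations on minimal surfaces, \emph{Invent. Math.} 15 (1972), 24--46.
\bibitem[CKLTY]{CKLTY} J. S. Case, A. Khaitan, Y.-J. Lin, A. J. Tyrrell and W. Yuan, Local and global conformal invariants of submanifolds, arXiv:2604.08372.
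\bibitem[DLR]{DLR} M. Dajczer, J. H. Lira and J. Ripoll, An interior gradient estimate for the mean curvature equation of Killing graphs and applications, arXiv:1206.2900.
\bibitem[Di]{Di} Q. Ding, Poincar\'e inequality on minimal graphs over manifolds and applications, arXiv:2111.04458.
\bibitem[Gi]{Gi} E. Giusti, \emph{Minimal Surfaces and Functions of Bounded Variation}, Birkh\"auser, 1984.
\bibitem[GW]{GW} C. R. Graham and E. Witten, Conformal anomaly of submanifold observables in AdS/CFT correspondence, \emph{Nuclear Phys. B} 546 (1999), 52--64.
\bibitem[GNT]{GNT} M. J. Gursky, K. Nguyen and A. J. Tyrrell, Renormalized area of minimal surfaces in hyperbolic space, arXiv:2606.17190.
\bibitem[HJ]{HJ} Q. Han and X. Jiang, Boundary regularity of minimal graphs in the hyperbolic space, arXiv:1412.7608.
\bibitem[HL]{HL} R. Hardt and F.-H. Lin, Regularity at infinity for area-minimizing hypersurfaces in hyperbolic space, \emph{Invent. Math.} 88 (1987), 217--224.
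\bibitem[HR]{HR} V. E. Hubeny and M. Rangamani, Holographic entanglement entropy for disconnected regions, arXiv:0711.4118.
\bibitem[Lin]{Lin} F.-H. Lin, On the Dirichlet problem for minimal graphs in hyperbolic space, \emph{Invent. Math.} 96 (1989), 593--612.
\bibitem[RT]{RT} J. Ripoll and M. Telichevesky, On the asymptotic Plateau problem for CMC hypersurfaces in hyperbolic space, arXiv:1503.08083.
\bibitem[Si]{Si} L. Simon, \emph{Lectures on Geometric Measure Theory}, Australian National University, 1983.
\bibitem[Y1]{Y1} J. Yao, Relative entropy of hypersurfaces in hyperbolic space, arXiv:2206.13141.
\bibitem[Y2]{Y2} J. Yao, A mountain-pass theorem in hyperbolic space and its application, arXiv:2206.13145.
\end{thebibliography}
\end{document}
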